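\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pf{\operatorname{Pf}}
\newcommand\Res{\operatorname{Res}}
\newcommand\trans{{}^t\!}
\newcommand\bx{\bar{x}}
\allowdisplaybreaks

\title{Pfaffian Formulas and Partial Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of $m\times n$ partial alternating sign matrices, that is, the number of states of square ice on a rectangle with two adjacent sides fixed and the other two free. This number is the sum of all minors of a matrix of binomial coefficients, and a Pfaffian summation formula turns it into one Pfaffian. We deduce that there are $\exp(\mu n^2+O(n^{3/2}))$ such matrices of size $n\times n$, where $\mu$ is the Mahler measure of $1+x+y$.
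\end{abstract}

\section{Introduction}

In this article we solve the enumeration problem for partial alternating sign matrices, first exactly and then asymptotically. We use the method by which Okada \cite{O3} derives identities for Schur $Q$-functions: a product is recognized as a Pfaffian of Schur type, and a sum of products of subpfaffians is collapsed to one Pfaffian.

A \emph{partial alternating sign matrix} is a matrix with entries in $\{-1,0,1\}$ in which every partial row sum, taken from the left, and every partial column sum, taken from the top, is $0$ or $1$. Let $a_k(m,n)$ be the number of such $m\times n$ matrices whose entries add up to $k$, and put $a(m,n)=\sum_k a_k(m,n)$. Then $a_n(n,n)$ counts ordinary alternating sign matrices. Zeilberger \cite{Z} proved that these are equinumerous with totally symmetric self-complementary plane partitions, which Andrews \cite{A} had counted, and Kuperberg \cite{Ku} gave a second proof of the resulting product formula.

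Partial alternating sign matrices occur in several places. They form the MacNeille completion of the Bruhat order on partial injections \cite{Fo}, they index varieties defined by north-west rank conditions \cite{W}, and they are the vertices of a polytope \cite{HS}. They also correspond to six-vertex configurations with two free sides \cite{H}. The numbers $a(n,n)$ begin
$$
2,\quad 8,\quad 62,\quad 924,\quad 26394,\quad 1442764=2^2\cdot373\cdot967,
$$
and Heuer and Striker \cite{HS} observe that a product formula is unlikely. As far as we know, neither a formula for $a(m,n)$ nor the growth rate of $a(n,n)$ has been found before. When $k=m$ only one side is free, and Fischer \cite{F} gave constant term formulas for that case. Behrend, Fischer and Koutschan \cite{BFK} obtained a Pfaffian for another class with no apparent product formula, the diagonally symmetric alternating sign matrices.

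For positive integers $m$ and $n$, let $B=(b_{ij})$ be the matrix
\begin{equation}\label{eq:B}
b_{ij}=\binom{j}{i-1}-\binom{j}{m+n-i}\qquad(1\le i\le m,\ 0\le j\le m+n-2).
\end{equation}
For $1\le i,i'\le m$ we put
\begin{equation}\label{eq:c}
c_{0i}=\sum_j b_{ij},\qquad c_{ii'}=\sum_{j<j'}\bigl(b_{ij}b_{i'j'}-b_{ij'}b_{i'j}\bigr).
\end{equation}

\begin{theorem}(Theorem~\ref{thm:main} below)
The number $a_k(m,n)$ is the sum of all $k\times k$ minors of $B$. If $r$ is the least even integer greater than $m$, then
$$
a(m,n)=\Pf\Bigl((-1)^{i+i'-1}+c_{ii'}\Bigr)_{0\le i<i'\le r-1},
$$
where $c_{ii'}=0$ for $i'>m$.
\end{theorem}

The minors of $B$ count non-intersecting paths, and this leads to the growth rate. We put
\begin{equation}\label{eq:mu}
\mu=\frac{2}{\pi}\int_0^{\pi/3}\log(2\cos\theta)\,d\theta=0.32306\ldots .
\end{equation}
This is the logarithmic Mahler measure of $1+x+y$, which Smyth \cite{Sm} evaluated as $\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$.

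\begin{theorem}(Theorem~\ref{thm:asym} below)
We have $\log a(n,n)=\mu n^2+O(n^{3/2})$. The sum of the entries of a uniformly random $n\times n$ partial alternating sign matrix is $(2/3+o(1))n$ with probability tending to $1$.
\end{theorem}

For comparison, the corresponding constant is $\log(3\sqrt3/4)=0.2616\ldots$ for alternating sign matrices, and Lieb's constant \cite{L} for the torus is $\frac32\log\frac43=0.4315\ldots$. Our proofs are not bijective, and we treat the asymptotics only for square matrices.

Two further ideas come from earlier work. The use of multiple residues together with the reflection $x\mapsto1-x$ is due to Zeilberger \cite{Z}. Our summation over a free side is modelled on the Littlewood identity of Fischer and H\"ongesberg \cite{FH} for Robbins polynomials. We prove what we need of both.

Section~2 collects the Pfaffian formulas. Section~3 expresses $a_k(m,n)$ as a multiple residue, and Section~4 evaluates this residue. Section~5 gives the lattice path interpretation and the asymptotics.

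\section{Pfaffians}

In this section we recall a summation formula and evaluate a deformation of the Schur Pfaffian.

\subsection{A summation formula}

We write $X(I;J)$ for the submatrix of $X$ with rows $I$ and columns $J$, and $X(I)$ for $X(I;I)$. The sum of the elements of $I$ is $\Sigma(I)$. Empty determinants and Pfaffians equal $1$. The following formula extends the minor-summation formula of Ishikawa and Wakayama \cite{IW}.

\begin{prop}\label{prop:Okada}
(Okada \cite[Theorem~3.4 and Corollary~2.4]{O3})
Let $r$ be even, let $A$ and $C$ be skew-symmetric matrices of orders $r$ and $l$, and let $X$ be an $r\times l$ matrix. Then
$$
\Pf\bigl(A-XC\trans X\bigr)=\sum_{I,J}(-1)^{\Sigma(I^c)+r/2}\Pf A(I^c)\,\Pf C(J)\,\det X(I;J),
$$
where $I\subset\{1,\dots,r\}$ and $J\subset\{1,\dots,l\}$ have the same even cardinality.
\end{prop}

We need two specializations, which go back to \cite{O1} and \cite{St}.

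\begin{corollary}\label{cor:sum}
Let $r$ be even and put $t_{pq}=\sum_{j<j'}(x_{pj}x_{qj'}-x_{pj'}x_{qj})$.
\begin{enumerate}
\item[(1)] $\Pf(t_{pq})$ is the sum of all $r\times r$ minors of $X$.
\item[(2)] $\Pf\bigl((-1)^{p+q-1}+t_{pq}\bigr)_{p<q}$ is the sum of all minors of $X$ of even order.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C$ have all entries $-1$ above the diagonal, so that $\Pf C(J)=(-1)^{\#J/2}$. For (1) take $A=O$. For (2) take $A_{pq}=(-1)^{p+q-1}$ for $p<q$, so that $\Pf A(I^c)=(-1)^{\Sigma(I^c)+\#I^c/2}$.
\end{proof}

\subsection{A Pfaffian of Schur type}

Throughout the paper we write $\bx=1-x$ and $y=x\bx$, and similarly $y_i=x_i\bx_i$ and $y'=x'\bx'$. We put
$$
N(x,u)=\bx+x^2u,\qquad D(u,v)=u+v-3uv+u^2v^2,\qquad \eta(u)=1-3u-u^3.
$$
Then
\begin{equation}\label{eq:ND}
N(x,y')=(1-xx')(1-x\bx'),\qquad D(y,u)=N(x,u)N(\bx,u).
\end{equation}

\begin{lemma}\label{lem:curve}
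Suppose that $D(u_1,u_2)=0$ and $u_1\ne u_2$. Put $u^*=1/(u_1u_2)$, $\varepsilon=\eta(u_1)/u_1^2$ and $\Pi(u)=(u_1-u)(u_2-u)(1-u_1u_2u)$. Then
\begin{enumerate}
\item[(1)] $\eta(u)-\varepsilon u^2=u^*\,\Pi(u)$;
\item[(2)] $D(u_1,u)=u_1^2(u-u_2)(u-u^*)$ and $D(u_1,u)D(u_2,u)=(1-u_1u_2u)\,\Pi(u)$;
\item[(3)] $N(x,u_1)N(x,u_2)N(x,u^*)=u^*\,\Pi(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v^2\eta(u)-u^2\eta(v)=(v-u)D(u,v)$. Hence $u_1$ and $u_2$ are roots of the cubic in (1), whose three roots have product $1$. This gives (1). The two roots of $D(u_1,\cdot)$ have product $1/u_1$, which gives (2).

For (3) put $w=-\bx/x^2$, so that $N(x,u)=x^2(u-w)$. By (1), the left side is $x^6(\eta(w)-\varepsilon w^2)$. Since $D(y,w)=0$, we have $\eta(w)/w^2=\eta(y)/y^2$. Now use $x^6w^2=y^2$ and (1).
\end{proof}

Let $\Delta(u)=\prod_{p<q}(u_p-u_q)$. We define symmetric polynomials by
$$
S_k(u_1,\dots,u_k)=\frac{1}{\Delta(u)}\det\Bigl(u_p^{\,k-q}\,\eta(u_p)^{\lfloor(q-1)/2\rfloor}\Bigr)_{1\le p,q\le k}.
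$$
Thus $S_0=S_1=S_2=1$ and $S_3=1-u_1u_2u_3$. They are closely related to the symplectic characters that appear for off-diagonally symmetric alternating sign matrices \cite{O2}, but we use only the following properties.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(1)] For $k\ge1$, the degree of $S_k$ in each variable is at most $(k-1)/2$.
\item[(2)] $S_k(u_1,\dots,u_{k-1},0)=S_{k-1}(u_1,\dots,u_{k-1})$.
\item[(3)] If $D(u_1,u_2)=0$ and $u_1\neq u_2$, then
$$
S_k(u_1,\dots,u_k)=S_{k-2}(u_3,\dots,u_k)\prod_{l=3}^k(1-u_1u_2u_l).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The entries have degree at most $3(k-1)/2$, which gives (1). If $u_k=0$, the last row is $(0,\dots,0,1)$, which gives (2).

For (3), subtract $\varepsilon$ times column $q-2$ from column $q$, for $q=k,\dots,3$. By Lemma~\ref{lem:curve}(1), the new column $q$ has entries $u^*\Pi(u_p)u_p^{k-q}\eta(u_p)^{\lfloor(q-3)/2\rfloor}$, and these vanish for $p=1,2$. The matrix is now block triangular, and its first block has determinant $(u_1u_2)^{k-2}(u_1-u_2)$. Dividing by $\Delta(u)$ gives the claim.
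\end{proof}

We put $K(u,v)=(v-u)/D(u,v)$, and note that $K(0,v)=1$. The terms of lowest degree in the next identity give Schur's evaluation of $\Pf\bigl((u_q-u_p)/(u_q+u_p)\bigr)$. See \cite{IOTZ} for a general family of identities of this kind.

\begin{prop}\label{prop:Schur}
For even $k$ we have
\begin{equation}\label{eq:Schur}
\Pf\bigl(K(u_p,u_q)\bigr)_{1\le p,q\le k}=S_k(u)^2\prod_{1\le p<q\le k}K(u_p,u_q).
\end{equation}
For odd $k$ the same holds if the Pfaffian is taken over $0\le p,q\le k$ with $u_0=0$.
\end{prop}

\begin{proof}
The odd case follows from the even case and Lemma~\ref{lem:S}(2). For even $k$ we use induction. Both sides are alternating. As functions of $u_1$ they are bounded at infinity, by Lemma~\ref{lem:S}(1), and have at most simple poles at the zeros of the $D(u_1,u_q)$.

Multiply both sides by $D(u_1,u_2)$ and restrict to $D(u_1,u_2)=0$. By Lemmas~\ref{lem:curve}(2) and \ref{lem:S}(3), each side becomes $u_2-u_1$ times the same side for $u_3,\dots,u_k$. So the difference has no poles and does not depend on $u_1$. Being alternating, it is zero.
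\end{proof}

\begin{lemma}\label{lem:rec}
If $S_{j-1}^{(l)}$ denotes $S_{j-1}$ in the variables $y_1,\dots,y_j$ with $y_l$ omitted, then
$$
\sum_{l=1}^j x_l\,S_{j-1}^{(l)}\prod_{p\ne l}\frac{\bx_p\,N(\bx_l,y_p)}{\bx_p-\bx_l}=(1-\bx_1\cdots\bx_j)\,S_j(y_1,\dots,y_j).
$$
\end{lemma}

\begin{proof}
The function $f(s)=S_{j+1}(y_1,\dots,y_j,s\bar s)/\prod_{p}(1-sx_p)$ is bounded at infinity, and $f(0)=S_j$. At $s=1/x_l$ we have $D(y_l,s\bar s)=0$ and $1-s\bar s\,y_ly_p=N(\bx_l,y_p)/x_l$. Hence Lemma~\ref{lem:S}(3) gives the partial fraction expansion
$$
f(s)=S_j+\sum_{l=1}^j\frac{sx_l}{1-sx_l}\,S_{j-1}^{(l)}\prod_{p\ne l}\frac{N(\bx_l,y_p)}{\bx_p-\bx_l}.
$$
Put $s=1$ and multiply by $\bx_1\cdots\bx_j$.
\end{proof}

\section{A residue formula for partial alternating sign matrices}

In this section we write $a_k(m,n)$ as a $k$-fold residue.

Since $y$ is a local coordinate at $x=0$, the equation $|y|=\rho$ defines a loop around $x=0$ for small $\rho$. Choose $k$ small radii of widely different sizes. We define $\Res f$ to be the integral of $f\,dx_1\cdots dx_k/(2\pi\sqrt{-1})^k$ over the product of the $k$ loops, averaged over the $k!$ ways to assign the loops to the variables. Then $\Res$ is invariant under permutations of the variables. If the only poles of $f$ near the origin lie on the hyperplanes $x_i=0$, then $\Res f$ is the coefficient of $(x_1\cdots x_k)^{-1}$.

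For $m\ge0$ we put
$$
R_k=\det\Bigl(x_p^{\,k-q-m}-\bx_p^{\,k-q-m}\Bigr)_{1\le p,q\le k}.
$$

\begin{theorem}\label{thm:res}
We have
\begin{equation}\label{eq:res}
a_k(m,n)=\frac1{k!}\Res\frac{\Delta(\bx_1,\dots,\bx_k)\,R_k\,S_k(y_1,\dots,y_k)^2}{\prod_{i=1}^k y_i\bx_i^{\,n}\ \prod_{p<q}D(y_p,y_q)}.
\end{equation}
\end{theorem}

Fix $k$ and $m$, and write $S_j$ for $S_j(y_1,\dots,y_j)$. For $0\le j\le k$ we put
$$
\Omega_j=\frac{R_kS_k}{\prod_{p<q\le j}D(y_p,y_q)\ \prod_{q>j}\prod_{p<q}N(x_q,y_p)},\qquad
\Phi_j(n)=\frac{\Delta(\bx_1,\dots,\bx_j)\,S_j}{\prod_{i=1}^j y_i\bx_i^{\,n}}.
$$
The following lemma controls all boundary terms in the proof.

\begin{lemma}\label{lem:van}
If $1\le j\le k$ and $\varphi(x_{j+1},\dots,x_k)$ is holomorphic near the origin, then $\Res\varphi\,\Omega_j\Phi_j(0)=0$.
\end{lemma}

\begin{proof}
If $k>m$, then $R_k$ has a zero column. So let $k\le m$. The entries of $R_k$ are then $x^{-a}-\bx^{-a}$ with $1\le m-k+1\le a\le m$. Each is $1-2x$ times a Laurent polynomial in $y$, so
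\begin{equation}\label{eq:Rfac}
R_k=\Delta(y)\prod_{i=1}^k(1-2x_i)\cdot(\text{a Laurent polynomial in }y_1,\dots,y_k).
\end{equation}
We absorb into $\varphi$ the factors $1/N(x_q,y_p)$ with $j<p<q$. We fix an assignment of the loops and replace $\Delta(\bx_1,\dots,\bx_j)$ by one of its terms $\pm\prod_i\bx_i^{\,e_i}$. Here $(e_1,\dots,e_j)$ is a permutation of $(0,\dots,j-1)$. Let $p$ be the index with $e_p=0$.

\emph{Step 1: integration in $x_p$.}
Since $(1-2x_p)\,dx_p=dy_p$, the integrand is $dy_p$ times a rational function of $y_p$. This function is $O(y_p^{-2})$ at infinity. Indeed $R_k/((1-2x_p)y_p)=O(y_p^{-2})$, the product $S_jS_k$ has degree at most $(j+k-2)/2$, and the denominator of $\Omega_j$ has degree $j+k-2$.

So the integral in $x_p$ is minus the sum of the residues outside the loop. By \eqref{eq:ND}, these occur at simple poles $y_p=-\bar z/z^2$, where either $z=x_q$ with $q\neq p$, or $z=\bx_q$ with $q\ne p$ and $q\le j$. Let $\varrho$ be one of these residues. We show that its integral in $x_q$ vanishes. At the pole we have
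$$
D(y_p,y_q)=0,\qquad y_q=z\bar z,\qquad y_py_q=-\bar z^2/z,
$$
and we use Lemma~\ref{lem:curve} with $(u_1,u_2)=(y_p,y_q)$.

\emph{Step 2: up to the factor $\varphi$, the function $\varrho$ is a Laurent polynomial in $z$ and $\bar z$.}
Let $l\ne p,q$. By \eqref{eq:Rfac} and Lemma~\ref{lem:S}(3), the product $R_kS_k$ contains the factor $\Pi(y_l)$. If $l,q\le j$, then $S_j$ contains a further factor $1-y_py_qy_l$. The part of the denominator that involves both $x_l$ and $z$ is as follows:
$$
\begin{array}{ll}
D(y_p,y_l)D(y_q,y_l)=(1-y_py_qy_l)\Pi(y_l)&\text{if }l,q\le j,\\
D(y_p,y_l)N(x_q,y_l)=\Pi(y_l)/z&\text{if }l\le j<q,\\
N(x_l,y_p)N(x_l,y_q)&\text{if }q\le j<l,\\
N(x_l,y_p)&\text{if }j<l,q.
\end{array}
$$
It cancels in all four cases; in the last two we use Lemma~\ref{lem:curve}(3).

It remains to consider the factor that produces the pole. Its residue is $1/z^2$ if $q>j$. If $q\le j$, its residue is
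$$
\frac{1}{y_q^2(y_p-u^*)}=\frac1{(2z-1)(1-z+z^2)}.
$$
This denominator is cancelled by the factor $(1-2x_q)(y_p-y_q)=\pm(1-2z)\bar z(1+z^3)/z^2$ of $R_k$.

\emph{Step 3: orders of vanishing.}
The table gives lower bounds for the orders of the factors of $\varrho$, leaving out $\varphi$ and $\bx_q^{\,e_q}$. At $z=\infty$ the order is measured in $1/z$.
$$
\begin{array}{l|ccc}
 & q>j,\ z=0 & q\le j,\ z=0 & q\le j,\ z=\infty\\ \hline
R_k/(1-2x_p) & 2-k & 2-k & 1-k\\
S_k & 2-k & 2-k & 2-k\\
S_j & 1-j & 2-j & 2-j\\
1/(y_1\cdots y_j) & 2 & 1 & 1\\
\text{residue of the polar factor} & -2 & 0 & 3\\
\text{denominators with }l\le j & 4(j-1) & 4(j-2) & 4(j-2)\\
\text{denominators with }l>j & 2(k-j-1) & 2(k-j) & 2(k-j)\\ \hline
\text{total} & j-1 & j-1 & j+1
\end{array}
$$
For the first line, note that at $z=0$ the entries in rows $p$ and $q$ have orders at least $a+1$ and $-a'$, where $|a-a'|\le k-1$. At $z=\infty$ these orders are $-a$ and $a'$. The lines for $S_k$ and $S_j$ follow from Lemma~\ref{lem:S}(3), except that for $S_j$ with $q>j$ we use Lemma~\ref{lem:S}(1). The other lines follow from the orders of $(y_p,y_q)$, which are $(-2,1)$ at $z=0$ and $(1,-2)$ at $z=\infty$.

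Thus $\varrho$ is holomorphic at $z=0$, which settles the case $z=x_q$. If $z=\bx_q$, the loop surrounds $z=1$, and this is the only finite pole of $\varrho$. Since $e_q\le j-1$, we have $\varrho=O(z^{-2})$ at infinity. So the residue at $z=1$ is zero.
\end{proof}

Next we count matrices with given column sums. For $0\le d_1<\dots<d_k<n$, let $F_m(d)$ be the number of $m\times n$ partial alternating sign matrices whose columns of sum $1$ are $n-d_1,\dots,n-d_k$. The condition on partial row sums says that these sets of columns interlace for consecutive values of $m$. Hence, for $k\ge1$,
\begin{equation}\label{eq:transfer}
F_{m+1}(d)=\sum_{(e_1,\dots,e_k)}F_m(e_1,\dots,e_k)+\sum_{(e_2,\dots,e_k)}F_m(e_2,\dots,e_k).
\end{equation}
Both sums run over strictly increasing sequences with $d_{i-1}\le e_i\le d_i$, where $d_0=0$. Moreover $F_m(\emptyset)=1$, and $F_0(d)=0$ for $k\ge1$.

\begin{lemma}\label{lem:F}
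We have $F_m(d)=\Res\Omega_0\prod_{i=1}^k\bx_i^{\,-d_i-2}$.
\end{lemma}

\begin{proof}
Expand $R_k$ by linearity in its rows. A term in which some row $p$ consists of powers of $\bx_p$ is holomorphic in $x_p$ and contributes nothing. So the right side equals
$$
G_m(d)=\Res W_k\prod_{i}\bx_i^{\,-d_i-2},\qquad W_k=\frac{\Delta(x)\,S_k}{\prod_ix_i^m\prod_{p<q}N(x_q,y_p)}.
$$
The initial conditions hold for $G$, so it suffices to verify \eqref{eq:transfer}.

We first expand $R_k$ in the same way in Lemma~\ref{lem:van} with $j=1$. Because of the factor $1/y_1$, one more term survives, namely the one with powers of $\bx_1$ in the first row. It has a simple pole at $x_1=0$. Using $\Delta(1,x_2,\dots,x_k)=\Delta(x_2,\dots,x_k)\prod_{q\ge2}\bx_q$, $N(x_q,0)=\bx_q$ and Lemma~\ref{lem:S}(2), we obtain
\begin{equation}\label{eq:wall}
\Res\frac{\varphi\,W_k}{y_1}=\Res\varphi\,W_{k-1}(x_2,\dots,x_k)
\end{equation}
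for every $\varphi(x_2,\dots,x_k)$ that is holomorphic near the origin.

Now we compute $\sum_{(e_1,\dots,e_k)}\prod_i\bx_i^{-e_i}$ by inclusion and exclusion over the forbidden events $e_i=e_{i+1}=d_i$. The result is a sum over the tilings of $\{1,\dots,k\}$ by singletons and pairs $\{i,i+1\}$. A pair contributes $P_i=-(\bx_i\bx_{i+1})^{-d_i}$. A singleton contributes the geometric sum $U_i+V_i$, where
$$
U_i=\bx_i^{\,-d_i}/x_i,\qquad V_i=-\bx_i^{\,1-d_{i-1}}/x_i.
$$
We multiply out and apply $\Res W_k\prod_i\bx_i^{-2}$. There are three kinds of terms.

The term $U_1\cdots U_k$ gives $G_{m+1}(d)$. The terms containing $V_1$ add up to $V_1\sum_{(e_2,\dots,e_k)}\prod_{i\ge2}\bx_i^{-e_i}$. Since $V_1\bx_1^{-2}=-1/y_1$, they give $-\sum G_m(e_2,\dots,e_k)$ by \eqref{eq:wall}.

Every other term begins with $U_1\cdots U_{i-1}$ followed by $U_iV_{i+1}$ or by $P_i$. These terms pair off, and
$$
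U_iV_{i+1}+P_i=-\frac{(\bx_i\bx_{i+1})^{-d_i}}{x_ix_{i+1}}\,(1-\bx_ix_{i+1}).
$$
By \eqref{eq:ND}, the function $(1-\bx_ix_{i+1})W_k$ is alternating in $x_i$ and $x_{i+1}$. So each pair contributes zero, and \eqref{eq:transfer} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We prove that, for $0\le j\le k$, $n\ge0$ and every $\varphi(x_{j+1},\dots,x_k)$ holomorphic near the origin,
\begin{equation}\label{eq:partial}
\sum_{0\le d_1<\dots<d_j<n}\Res\varphi\,\Omega_0\prod_{i=1}^j\bx_i^{\,-d_i-2}=\frac1{j!}\Res\varphi\,\Omega_j\Phi_j(n).
\end{equation}
By Lemma~\ref{lem:F}, the case $j=k$ and $\varphi=1$ is \eqref{eq:res}.

The case $j=0$ is trivial. Let $j\ge1$ and assume \eqref{eq:partial} for $j-1$. For $n=0$ both sides vanish, by Lemma~\ref{lem:van}. When $n$ increases to $n+1$, the left side gains the terms with $d_j=n$. We have $\Omega_{j-1}=\Omega_j\prod_{p<j}N(\bx_j,y_p)$. So by the induction hypothesis the new terms add up to
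$$
\frac1{(j-1)!}\Res\frac{\varphi\,\Omega_j\,\Delta(\bx_1,\dots,\bx_j)}{\prod_{i\le j}y_i\bx_i^{\,n+1}}\cdot x_jS_{j-1}\prod_{p<j}\frac{\bx_p\,N(\bx_j,y_p)}{\bx_p-\bx_j}.
$$
The first fraction after $\Res$ is symmetric in $x_1,\dots,x_j$. We symmetrize the rest and apply Lemma~\ref{lem:rec}. The result is $\frac1{j!}\Res\varphi\,\Omega_j\bigl(\Phi_j(n+1)-\Phi_j(n)\bigr)$, which is the increase of the right side.
\end{proof}

\section{Pfaffian formula for partial alternating sign matrices}

In this section we evaluate the residue \eqref{eq:res}. Recall the matrix $B$ and the numbers $c_{ii'}$ from \eqref{eq:B} and \eqref{eq:c}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] The number $a_k(m,n)$ is the sum of all $k\times k$ minors of $B$.
\item[(2)] Let $r$ be the least even integer greater than $m$. Put $w_{0i}=tc_{0i}$ and $w_{ii'}=t^2c_{ii'}$ for $1\le i,i'\le m$, and put $w_{ii'}=0$ for $i'>m$. Then
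$$
\sum_{k\ge0}a_k(m,n)\,t^k=\Pf\Bigl((-1)^{i+i'-1}+w_{ii'}\Bigr)_{0\le i<i'\le r-1}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=n=3$ we have
$$
B=\begin{pmatrix}1&1&1&1&1\\0&1&2&3&3\\0&0&1&2&2\end{pmatrix},
$$
and the generating function is $1+19t+35t^2+7t^3$. For $m=n=4$ it is $1+69t+425t^2+387t^3+42t^4$. At $t=1$ we recover the known values $62$ and $924$.
\end{remark}

Put $L=m+n$. For $1\le i\le m$ we define
$$
g_i(x)=x^{-i}\,\bx^{\,i-L-1},\qquad f_i(x)=\frac{1-2x}{y}\,g_i(x).
$$

\begin{lemma}\label{lem:kernel}
We have $c_{0i}=\Res f_i(x)$ and $c_{ii'}=\Res f_i(x)f_{i'}(x')K(y,y')$. The second formula holds for each of the two assignments of the loops.
\end{lemma}

\begin{proof}
Put $\gamma_i(x)=g_i(\bx)-g_i(x)$, which has a pole of order at most $L$ at $x=0$. By the binomial theorem, $\Res x^{L-1-j}\gamma_i(x)$ equals $b_{ij}$ for $0\le j\le L-2$, and it vanishes for $j<0$. Summing geometric series, we get
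$$
c_{0i}=\Res\gamma_i(x)\frac{x}{\bx},\qquad c_{ii'}=\Res\gamma_i(x)\gamma_{i'}(x')J(x,x'),
$$
where
$$
J(x,x')=\frac{xx'(x-x')}{\bx\bx'(1-xx')}.
$$

We use the following reflection rule. Let $u(x)$ be rational, holomorphic at $0$ and bounded at infinity. Since $g_i(x)=O(x^{-L-1})$ at infinity, the residue of $g_i(\bx)u(x)$ at $0$ is the sum of the residues of $g_i(x)u(\bx)$ at all poles other than $x=1$. Taking $u=x/\bx$ gives $c_{0i}=\Res g_i(x)(\bx/x-x/\bx)=\Res f_i(x)$.

For $c_{ii'}$ we apply the rule in $x$. Besides $x=0$ there is the pole $x=1-1/x'$. Its residue is $O(x'^{\,L})$, so it contributes nothing after multiplication by $\gamma_{i'}(x')$. Hence
$$
c_{ii'}=\Res g_i(x)\gamma_{i'}(x')J_1(x,x'),\qquad J_1(x,x')=J(\bx,x')-J(x,x').
$$
Now we apply the rule in $x'$. The pole $x'=1-1/x$ has residue $O(x^L)$ and again contributes nothing. The poles $x'=0$ and $x'=1-1/\bx$ are both enclosed if the loop for $x'$ is the larger one. With this assignment of the loops, $c_{ii'}$ is the integral of $g_i(x)g_{i'}(x')\bigl(J_1(x,\bx')-J_1(x,x')\bigr)$.

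A direct computation with \eqref{eq:ND} gives
\begin{gather*}
J_1(x,x')=\frac{1-2x}{yy'}\cdot\frac{x'^{\,2}\bigl(\bx'-y(1+y')\bigr)}{N(x',y)},\\
J_1(x,\bx')-J_1(x,x')=\frac{(1-2x)(1-2x')}{yy'}\,K(y,y').
\end{gather*}
This proves the formula for one assignment. The other follows because $c_{ii'}$ and $K$ are both skew-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k>m$ both numbers in (1) vanish, so let $k\le m$. The bounded Littlewood identity \cite[I.5, Example~16]{M} states that
$$
\sum_{0\le e_1<\dots<e_k\le m-1}\det\bigl(v_p^{\,e_q}\bigr)=\frac{\det\bigl(v_p^{\,q-1}-v_p^{\,m+k-q}\bigr)}{\prod_p(1-v_p)\prod_{p<q}(1-v_pv_q)}.
$$
We substitute $v_p=x_p/\bx_p$, so that $1-v_pv_q=(1-x_p-x_q)/(\bx_p\bx_q)$. We multiply row $p$ of the numerator by $x_p^{-m}\bx_p^{\,k-1}$. Its entries become $x_p^{q-1-m}\bx_p^{\,k-q}-\bx_p^{\,q-1-m}x_p^{k-q}$, and unitriangular column operations reduce them to $x_p^{q-1-m}-\bx_p^{\,q-1-m}$.

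We also have $x^{-m}v^{m-i}(1-v)=y\bx^{\,n}f_i(x)$. Reversing the order of the columns on both sides, we obtain
$$
\frac{R_k}{\prod_py_p\bx_p^{\,n}}=\prod_{p<q}(1-x_p-x_q)\sum_{1\le i_1<\dots<i_k\le m}\det\bigl(f_{i_q}(x_p)\bigr).
$$
Moreover $(\bx_p-\bx_q)(1-x_p-x_q)=y_q-y_p$. Hence Theorem~\ref{thm:res} and Proposition~\ref{prop:Schur} give
$$
a_k(m,n)=\sum_{1\le i_1<\dots<i_k\le m}\Res\prod_{p=1}^kf_{i_p}(x_p)\cdot\Pf\bigl(K(y_p,y_q)\bigr),
$$
where the index $0$ with $y_0=0$ is adjoined if $k$ is odd. For each term of the Pfaffian, the integral splits into the single and double integrals of Lemma~\ref{lem:kernel}. Therefore
\begin{equation}\label{eq:subpf}
a_k(m,n)=\sum_{I}\Pf\bigl(c_{ii'}\bigr)_{i<i',\ i,i'\in I'},
\end{equation}
where $I$ runs over the $k$-element subsets of $\{1,\dots,m\}$, and $I'$ is the one of $I$ and $I\cup\{0\}$ that has even cardinality.

Let $X$ be the block diagonal matrix with blocks $(1)$ and $B$, with rows numbered from $0$. The numbers $t_{pq}$ of Corollary~\ref{cor:sum} for $X$ are the $c_{pq}$. By Corollary~\ref{cor:sum}(1), the term for $I$ in \eqref{eq:subpf} is the sum of the $k\times k$ minors of $B$ with rows $I$. This proves (1).

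For (2), replace $B$ by $tB$ in $X$, and add a zero row if $m$ is even. The minors of even order of this matrix add up to the sum of all minors of $tB$. Now apply Corollary~\ref{cor:sum}(2).
\end{proof}

\section{Lattice paths and asymptotic enumeration}

In this section we interpret Theorem~\ref{thm:main} by lattice paths and derive the growth rate. A \emph{path} is a lattice path in the $(s,h)$-plane with steps $(1,1)$ and $(1,-1)$ that stays in $h\ge0$. It may have length zero.

\begin{theorem}\label{thm:paths}
Let $m\le n$. Then $a_k(m,n)$ is the number of families of $k$ vertex-disjoint paths, each of which starts at one of the points $(0,m+n-2i)$ with $1\le i\le m$ and ends on the line $s+h=m+n-2$. A path may run along this line before it ends.
\end{theorem}

\begin{proof}
By the reflection principle, $b_{ij}$ counts the paths from $(0,L-2i)$ to $(j,L-2-j)$. Suppose that one path starts above another and ends later. When the second path ends, it is weakly above the first, so the two paths meet. Hence the Lindstr\"om--Gessel--Viennot lemma shows that $\det B(I;J)$ counts the vertex-disjoint families with starting points $I$ and end points $J$. Now apply Theorem~\ref{thm:main}(1).
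\end{proof}

\begin{remark}
Let $k=m=n$. Record for each path the number of down steps before each up step and before its end. After adding $1$ to these numbers we obtain a Magog triangle, which encodes a totally symmetric self-complementary plane partition \cite{MRR}. So this case of Theorem~\ref{thm:paths} is the equinumerosity proved by Zeilberger \cite{Z}.
\end{remark}

\begin{theorem}\label{thm:asym}
Let $\mu$ be given by \eqref{eq:mu}.
\begin{enumerate}
\item[(1)] $\log a(n,n)=\mu n^2+O(n^{3/2})$.
\item[(2)] For every $\epsilon>0$ there is $c>0$ such that $a_k(n,n)\le e^{-cn^2}a(n,n)$ whenever $n$ is large and $|k-2n/3|\ge\epsilon n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the usual transfer matrices for non-intersecting paths. Consider the adjacency matrix of the line graph with vertices $0,1,\dots,H-1$, and take its block joining the even vertices to the odd ones. The nonzero singular values of this block are $2\cos(\pi a/(H+1))$ for $1\le a\le H/2$.

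The $k\times k$ minors of the block count the ways to move $k$ particles by one step each without collision. So the transfer matrix for $k$ particles has operator norm
$$
\Lambda_H(k)=\prod_{a=1}^k2\cos\frac{\pi a}{H+1}\qquad(k\le H/2),
$$
and we put $\Lambda_H(k)=0$ for $k>H/2$.

Let $\lambda(\theta)=\int_0^\theta\log(2\cos u)\,du$. On $[0,\pi/2]$ this function has its unique maximum at $\pi/3$, with value $\pi\mu/2$. Since the integrand is decreasing, we have
\begin{equation}\label{eq:Lambda}
\log\Lambda_H(k)\le\frac{H+1}{\pi}\,\lambda\Bigl(\frac{\pi k}{H+1}\Bigr)\quad(k\le H/2),\qquad
\log\Lambda_H\Bigl(\frac{H+1}{3}\Bigr)\ge\frac{(H+1)\mu}{2}-\log2,
\end{equation}
where the second inequality assumes that $3$ divides $H+1$.

\emph{Upper bound.}
A family in Theorem~\ref{thm:paths} is determined by the sets of heights occupied at the times $s=0,\dots,2n-2$. These lie in $\{0,\dots,H-1\}$ with $H=2n-1-s$. To pass to time $s+1$, we first keep or delete a particle at height $H-1$, and then move all particles by one step. The first operation has norm at most $2$.

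The sum of all initial states has norm at most $2^{n/2}$, and there are two final states. Hence
$$
a_k(n,n)\le2^{O(n)}\prod_{s=0}^{2n-3}\ \max_{k-s-1\le k'\le k}\Lambda_{2n-1-s}(k').
$$
By \eqref{eq:Lambda}, the logarithm of the $s$th factor is at most $(2n-s)\mu/2$. This gives $\log a(n,n)\le\mu n^2+O(n)$.

Suppose that $|k-2n/3|\ge\epsilon n$, where we may assume $\epsilon<1$. For large $n$ and $s\le\epsilon n/4$, every $k'$ in the maximum satisfies $|k'-(2n-s)/3|\ge\epsilon n/2$. So each of these factors loses $c'n$ in the exponent, for some $c'>0$ depending only on $\epsilon$. Hence $\log a_k(n,n)\le(\mu-c'\epsilon/4)n^2+O(n)$, and (2) will follow from (1).

\emph{Lower bound.}
Choose $H\equiv2\pmod 6$ with $H=\sqrt n+O(1)$, and put $k_0=(H+1)/3$. For $l\ge1$ consider the strip $(l-1)H\le h<lH$, and put $T_l=2n-2-lH$. We use only the strips with $T_l>0$. Up to time $T_l$, the $l$th strip lies below the line $s+h=2n-2$.

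In this strip we let $k_0$ particles start at even heights and make $T_l$ steps without collision. The number of ways is at least the trace of the transfer matrix for $T_l$ steps. Since $T_l$ is even, this trace is at least $\Lambda_H(k_0)^{T_l}$.

After time $T_l$ we continue each path by steps up, down, up, and so on, until it first meets the line $s+h=2n-2$. The paths stay in their strip because $H$ is even. Different choices in the strips give different vertex-disjoint families. Therefore
$$
\log a(n,n)\ge\sum_lT_l\log\Lambda_H(k_0)\ge\Bigl(\frac{2n^2}{H}-O(n)\Bigr)\Bigl(\frac{(H+1)\mu}{2}-\log2\Bigr)=\mu n^2-O(n^{3/2}).
$$
This proves (1), and with it (2).
\end{proof}

\end{document}
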